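\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\title{The Asymptotically Exact Approximation Ratio of the $k$-Opt~Heuristic for the Euclidean Traveling Salesman Problem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Opt heuristic shortens a traveling salesman tour by exchanging at most $k$ edges at a time. For constant $k$ and $n$ points in the Euclidean plane its approximation ratio is known to be $\Theta(\log n/\log\log n)$. In higher dimensions the best upper bound has been $O(\log n)$ since 1999. We prove that in every dimension $d\ge 2$ the ratio is $(2+o(1))\log n/\log\log n$ for $k=2$ and $(1+o(1))\log n/\log(k\log n)$ for $3\le k\le n^{o(1)}$. In the whole range $2\le k\le n$ it is $\Theta(\log n/\log(k\log n))$. All bounds are independent of the dimension.
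\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) one looks for a shortest closed route through $n$ given cities. In the \emph{$d$-dimensional Euclidean TSP} the cities are points of $\R^d$ with their Euclidean distances. The problem is NP-hard already for $d=2$~\cite{Pap1977}, and large instances are mostly attacked by local search. The basic method of this kind is the \emph{$k$-Opt heuristic}. Beginning with any tour, it moves to a shorter tour that differs in at most $k$ edges until no such tour exists. The tours at which it can stop are called \emph{$k$-optimal}. Its \emph{approximation ratio} $\alpha(n,k,d)$ is the supremum, over all sets of $n$ points in $\R^d$, of the length of a longest $k$-optimal tour divided by the length of an optimal tour.

Chandra, Karloff, and Tovey~\cite{CKT1999} showed that for fixed $d\ge2$ the ratio $\alpha(n,2,d)$ lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. Brodowsky and Hougardy~\cite{BH2021} proved that the lower bound has the right order if $d=2$. Together with Zhong~\cite{BHZ2023} they obtained $\alpha(n,k,2)=\Theta(\log n/\log\log n)$ for every constant $k$. Their upper bound relies on planarity, and they give an example showing that the proof does not extend to $d=3$. To our knowledge $O(\log n)$ has remained the best upper bound for $d\ge 3$, and the leading constant has not been known in any dimension $d\ge 2$.

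We determine the approximation ratio in all dimensions, including its leading constant and its dependence on $k$. Logarithms are natural unless a base is given. Put
\[
L:=\frac{\log n}{\log(k\log n)}\qquad\text{and}\qquad
\kappa:=\begin{cases}2&\text{if }k=2,\\ 1&\text{if }k\ge 3.\end{cases}
\]

\begin{theorem}\label{thm:main}
For all $n\ge 3$, $2\le k\le n$, and $d\ge 2$ we have $\alpha(n,k,d)=\Theta(L)$. If $L$ exceeds some absolute constant, then
\[
\alpha(n,k,d)~=~\left(\kappa+O\!\left(\frac{\log\log L}{\log L}\right)\right)\cdot L .
\]
The implied constants do not depend on $n$, $k$, or $d$.
\end{theorem}

The error term tends to zero whenever $k=n^{o(1)}$. For constant $k$ we get:

\begin{corollary}
In every dimension $d\ge2$, which may depend on $n$, the approximation ratio of the 2-Opt heuristic is $(2+o(1))\log n/\log\log n$. For every constant $k\ge 3$ the approximation ratio of the $k$-Opt heuristic is $(1+o(1))\log n/\log\log n$.
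\end{corollary}

Thus 3-Opt is asymptotically better than 2-Opt by a factor of exactly two, and no larger constant $k$ changes the leading term. Theorem~\ref{thm:main} also shows that the approximation ratio is bounded if and only if $k=n^{\Omega(1)}$.

\subparagraph*{Related Results.}
The planar result of~\cite{BHZ2023} holds for all $p$-norms with $1\le p<\infty$. For uniformly random points in the plane, Cohen-Addad and Mathieu~\cite{CM2015} showed that local search with a sufficiently large constant neighborhood is an approximation scheme, and that this fails for worst-case inputs.

In general metric spaces the 2-Opt heuristic has approximation ratio $\sqrt{n/2}$~\cite{HZZ2020}, and Zhong~\cite{Zho2020} proved the upper bound $O(n^{1/k})$ for every fixed $k\ge3$. It is remarked in~\cite{BHZ2023} that this bound yields a constant ratio for $k=\Omega(\log n)$. However, Zhong's bound is stated for fixed $k$ only, and Theorem~\ref{thm:main} shows that the conclusion does not hold: for $k=\lceil\log n\rceil$ the ratio in the plane is $(\frac12+o(1))\log n/\log\log n$.

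Our proofs use several earlier ideas. The principle that a curve of finite length is nearly straight at most places and scales comes from the analyst's traveling salesman theorem of Jones~\cite{Jon1990}, Okikiolu~\cite{Oki1992}, and Schul~\cite{Sch2007}. So does the distinction between an arc that bends and several arcs that run close to each other. We prove the version that we need from scratch. Packing arguments for edges of similar length appear in~\cite{CKT1999}, and the reconnection of subtours after an exchange appears in~\cite{Zho2020}. The telescoping sum over an arborescence in Section~\ref{sec:arborescences} follows~\cite{BH2021}. Like those of~\cite{CKT1999,BHZ2023}, our lower bound instances consist of layers of edges with geometrically decreasing lengths. To obtain the right constant we arrange the layers along a curve of Koch type.

\subparagraph*{Organization of the paper.}
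Section~\ref{sec:notation} contains notation and a packing lemma. In Section~\ref{sec:intervals} we show that all edges of a 2-optimal tour, up to a set of small total length, run along nearly straight pieces of an optimal tour. This takes the place of planarity. In Section~\ref{sec:arborescences} we arrange these pieces in arborescences and bound their total length. The upper bound of Theorem~\ref{thm:main} follows in Section~\ref{sec:upper}, and the lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:norms} extends the upper bound to other norms and to doubling metrics.

\section{Euclidean TSP and $k$-Optimal Tours}\label{sec:notation}

An instance is a set $V\subset\R^d$ of $n\ge3$ distinct points, called \emph{vertices}. A \emph{tour} is a cycle with vertex set $V$. We write $c(x,y)$ for the distance between two points, $c(e)$ for the length of an edge, and $c(F)$ for the total length of an edge set or a tour $F$. A tour $S$ is \emph{$k$-optimal} if $c(S')\ge c(S)$ for every tour $S'$ that contains all but at most $k$ edges of $S$.

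We orient $S$, so that each edge $(a,b)$ has a \emph{tail} $a$ and a \emph{head} $b$. The only way to exchange two edges $(a,b)$ and $(x,y)$ is to join the two tails and the two heads. Hence any two edges of a $k$-optimal tour satisfy
\begin{equation}\label{eq:2opt}
c(a,b)+c(x,y)~\le~c(a,x)+c(b,y).
\end{equation}

\begin{lemma}\label{lem:packing}
Let $r>0$. A 2-optimal tour does not have three edges of length at least $r$ whose tails have pairwise distances at most $r/8$.
\end{lemma}

\begin{proof}
Among any three unit vectors, two have inner product at least $-1/2$ and hence distance at most $\sqrt3$. So two of the three edges, say $(a,b)$ and $(x,y)$, would have unit direction vectors $u,u'$ with $\|u-u'\|\le\sqrt3$. Going from $b$ to $y$ via $a+ru$ and $x+ru'$ gives
\[
c(a,x)+c(b,y)~\le~\tfrac r8+\big(c(a,b)-r\big)+\big(\tfrac r8+\sqrt3\,r\big)+\big(c(x,y)-r\big).
\]
As $\frac14+\sqrt3<2$, this contradicts~\eqref{eq:2opt}.
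\end{proof}

Until the end of Section~\ref{sec:upper} we fix an instance $V$, a $k$-optimal tour $S$, and an optimal tour $T$, scaled such that $c(T)=1$. Let $\gamma:\R\to\R^d$ be the parametrization of the polygon $T$ by arc length, with period~$1$, and let $\Gamma$ be its image. We abbreviate $\bar u:=\gamma(u)$. Each vertex $a$ has a parameter $t_a\in[0,1)$ at which $T$ visits it, and each edge of $T$ has a parameter interval, defined up to integer shifts. An \emph{arc} is the image of an interval $I=[s,t]$ under $\gamma$. We call $c(I):=c(\bar s,\bar t)$ the \emph{chord} of $I$. Note that $c(I)\le t-s$.

A \emph{scale} is a number $r=2^{-i}$ with an integer $i\ge1$. The sets
\[
E_r:=\{e\in E(S): r<c(e)\le 2r\}
\]
partition $E(S)$. Cutting $\Gamma$ into $\lceil 8/r\rceil$ arcs of length at most $r/8$ and applying Lemma~\ref{lem:packing}, we get
\begin{equation}\label{eq:onescale}
c(E_r)~\le~2r\cdot 2\lceil 8/r\rceil~\le~36 .
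\end{equation}

\section{Assigning Intervals to the Edges of a 2-Optimal Tour}\label{sec:intervals}

The aim of this section is the following statement.

\begin{proposition}\label{prop:intervals}
Let $0<\theta\le 10^{-4}$. There is a set $E\subseteq E(S)$ with
\[
c(S)-c(E)=O\big(\theta^{-1}\log(1/\theta)\big),
\]
and for each $e\in E$ there are an interval $I_e\subseteq[0,1]$ and a labeling $e^-,e^+$ of the two endpoints of $e$, such that the following hold.
\begin{itemize}
\item[(I1)] $c(e^-,\bar u)+c(\bar u,\bar v)+c(\bar v,\bar w)+c(\bar w,e^+)\le(1+\theta)\,c(e)$ for all $u\le v\le w$ in $I_e$.
\item[(I2)] $c(I_e)\ge(1-\theta)\,c(e)$.
\item[(I3)] Every edge of $T$ whose parameter interval meets $I_e$ has length at most $\theta\,c(e)$.
\item[(I4)] For all $t$ and all $x>0$, the edges $e\in E$ with $t\in I_e$ and $c(e)\le x$ have total length $O(x)$.
\end{itemize}
\end{proposition}

The idea is to measure the length of $\Gamma$ at a given resolution. If many edges of $E_r$ have no suitable interval, then $\Gamma$ is noticeably longer at a resolution somewhat below $r$ than at a resolution somewhat above $r$. As $\Gamma$ has length~$1$, this cannot happen often.

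\subsection{Two Ways to Measure Length}

For $x>0$ let $h(x)$ be the infimum of $\sum_U\diam U$ over all finite covers of $\Gamma$ by sets $U$ of diameter at most $x$. This is the quantity that appears in the definition of Hausdorff measure. Let $\ell(x)$ be the infimum of $\sum_I c(I)$ over all subdivisions of the circle $\R/\mathbb Z$ into finitely many intervals $I$ with $\diam\gamma(I)\le x$. Both functions are non-increasing and take values in $[0,1]$.

Put $\tau:=\theta/9$. For a scale $r$ put $\rho=\rho(r):=\tau r/12$ and
\[
\Delta_r~:=~\big(h(\rho)-h(48r)\big)+\big(\ell(\rho)-\ell(48r)\big).
\]
Every positive number lies in $O(\log(1/\theta))$ of the intervals $[\rho(r),48r]$. Hence
\begin{equation}\label{eq:Delta}
\sum_r\Delta_r~=~O(\log(1/\theta)).
\end{equation}

\begin{lemma}\label{lem:merge}
Let $r$ be a scale. Suppose that finitely many arcs with pairwise distances greater than $\rho$ are divided into groups $\mathcal W_1,\dots,\mathcal W_j$, and that the union of $\mathcal W_i$ has diameter at most $D_i\le 47r$. Then
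\[
\Delta_r~\ge~\sum_{i=1}^j\Big(\sum_{W\in\mathcal W_i}\diam W-D_i-2\rho\Big).
\]
\end{lemma}

\begin{proof}
Take any finite cover of $\Gamma$ by sets of diameter at most $\rho$. Each set meets at most one of the arcs. The sets meeting an arc $W$ have total diameter at least $\diam W$, because the distance from a suitable point of $W$ is a 1-Lipschitz function that maps $W$ onto $[0,\diam W]$. For each $i$ replace all sets meeting an arc of $\mathcal W_i$ by their union. This union has diameter at most $D_i+2\rho\le48r$. The total diameter of the cover drops by at least the stated sum, which is therefore at most $h(\rho)-h(48r)$.
\end{proof}

\subsection{Three Kinds of Exceptional Edges}

Call a scale $r$ \emph{small} if $10r<\diam V$. At most four other scales have $E_r\neq\emptyset$, so by~\eqref{eq:onescale} they contribute $O(1)$ to $c(S)$. Let $r$ be small, so that no ball of radius $5r$ contains $\Gamma$. For $e=(a,b)\in E_r$ follow $\gamma$ from $t_a$ in both directions until the distance from $a$ first equals $4r$. This defines an interval $A_e\ni t_a$. Put $Q:=2^{14}$. We call the edge $e$
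\begin{itemize}
\item \emph{crowded} if more than $Q$ edges of $E_r$ have their tail within distance $10r$ of $a$;
\item \emph{bent} if it is not crowded and there are $u\le v\le w$ in $A_e$ with
\begin{equation}\label{eq:bent}
c(\bar u,\bar v)+c(\bar v,\bar w)~>~c(\bar u,\bar w)+\tau r;
\end{equation}
\item \emph{stray} if it is neither crowded nor bent and $b$ has distance more than $3\tau r$ from $\gamma(A_e)$.
\end{itemize}

\begin{lemma}\label{lem:crowded}
For a small scale $r$, the crowded edges of $E_r$ have total length at most $512\,\Delta_r$.
\end{lemma}

\begin{proof}
In this proof ``tail'' means the tail of an edge in $E_r$. Let $N$ be the number of crowded edges. Let $P$ be a maximal set of tails with pairwise distances greater than $r/16$. Every tail is within distance $r/16$ of a point of $P$, and by Lemma~\ref{lem:packing} each point of $P$ serves at most two tails in this way.

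Let $Z$ be a maximal set of tails of crowded edges with pairwise distances greater than $22r$. Assign each point of $P$ within distance $23r$ of $Z$ to a nearest point of $Z$, and let $P_z$ be the set of points assigned to $z$. Then $P_z$ contains all points of $P$ within distance $11r$ of $z$, so $|P_z|\ge Q/2$. Every tail of a crowded edge is within distance $22r$ of $Z$, so $\sum_z|P_z|\ge N/2$.

For $p\in P$ let $W_p$ be an arc that starts in $p$ and ends when the distance from $p$ first equals $r/64$. These arcs have diameter at least $r/64$ and pairwise distances greater than $r/32\ge\rho$. The union of the arcs $W_p$ with $p\in P_z$ has diameter at most $47r$. As $|P_z|\ge 128\cdot48$, Lemma~\ref{lem:merge} gives
\[
\Delta_r~\ge~\sum_{z\in Z}\Big(|P_z|\,\frac r{64}-48r\Big)~\ge~\sum_{z\in Z}|P_z|\,\frac r{128}~\ge~\frac{Nr}{256}.
\]
The crowded edges have total length at most $2rN$, and the lemma follows.
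\end{proof}

\begin{lemma}\label{lem:bentstray}
For a small scale $r$, the bent and the stray edges of $E_r$ have total length at most $8Q\Delta_r/\tau$.
\end{lemma}

\begin{proof}
From any $N$ edges of $E_r$ that are not crowded we can greedily select at least $N/Q$ whose tails have pairwise distances greater than $10r$. It therefore suffices to prove $\Delta_r\ge |F|\,\tau r/2$ for every set $F$ with this separation that consists only of bent edges or only of stray edges.

Suppose the edges of $F$ are bent. Take any subdivision of the circle that is admissible for $\ell(\rho)$. For $e=(a,b)\in F$ choose $u\le v\le w$ as in~\eqref{eq:bent}. Let $u'$ and $v'$ be the last subdivision points not after $u$ and $v$, respectively, and let $w'$ be the first one not before $w$. The chords between $u'$ and $w'$ add up to at least
\[
c(\bar u',\bar v')+c(\bar v',\bar w')~\ge~c(\bar u,\bar v)+c(\bar v,\bar w)-4\rho,
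\]
while $c(\bar u',\bar w')\le c(\bar u,\bar w)+2\rho$. Deleting the subdivision points strictly between $u'$ and $w'$ thus saves at least $\tau r-6\rho=\tau r/2$. The arc $\gamma([u',w'])$ lies in the ball of radius $4r+\rho$ around $a$. These balls are pairwise disjoint and none of them contains $\Gamma$. So we can make the deletions for all $e\in F$ independently, and the result is admissible for $\ell(48r)$. Hence $\ell(\rho)-\ell(48r)\ge|F|\,\tau r/2$.

Now suppose the edges of $F$ are stray. For $e=(a,b)\in F$ we form a group of two arcs. The first is $\gamma(A_e)$. Both its ends have distance $4r$ from $a$ and $e$ is not bent, so its diameter is at least $8r-\tau r$. The second arc starts in $b$ and ends when the distance from $b$ first equals $2\tau r$. The two arcs have distance more than $\tau r>\rho$ from each other, and both lie in the ball of radius $4r$ around $a$. Lemma~\ref{lem:merge} gives
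\[
\Delta_r~\ge~|F|\,\big((8r-\tau r)+2\tau r-8r-2\rho\big)~\ge~|F|\,\tau r/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intervals}]
Discard the edges whose scale is not small, and all crowded, bent, and stray edges. By Lemmas~\ref{lem:crowded} and~\ref{lem:bentstray} and by~\eqref{eq:Delta} their total length is $O(\theta^{-1}\log(1/\theta))$. As the remaining edges are not crowded,
\begin{equation}\label{eq:few}
\text{every point lies in $\gamma(A_e)$ for at most $Q$ remaining edges $e\in E_r$.}
\end{equation}

Next discard every $e=(a,b)\in E_r$ for which $A_e$ meets the parameter interval of an edge $g$ of $T$ with $c(g)>\theta r$. Since $t_a$ is not an interior point of that interval, $\gamma(A_e)$ then contains an endpoint of $g$. By~\eqref{eq:few} the length discarded in this step is at most
\[
\sum_{g\in E(T)}\ \sum_{r<c(g)/\theta}2Q\cdot 2r~\le~8Q/\theta .
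\]

For each remaining edge $e=(a,b)\in E_r$ choose $t'\in A_e$ with $c(\bar t',b)\le3\tau r$, and let $I_e$ be the interval with ends $t_a$ and $t'$. Put $(e^-,e^+):=(a,b)$ if $t_a<t'$, and $(e^-,e^+):=(b,a)$ otherwise. Then (I3) holds. We have $|c(I_e)-c(e)|\le3\tau r$, which gives (I2). As $e$ is not bent, inserting $\bar u,\bar v,\bar w$ one after the other between the two ends of the arc $\gamma(I_e)$ costs at most $3\tau r$. So the left hand side of (I1) is at most $c(I_e)+6\tau r\le c(e)+9\tau r\le(1+\theta)c(e)$.

By~\eqref{eq:few}, the total length in (I4) is at most $\sum_{r<x}2rQ\le4Qx$. In particular, the edges whose interval contains $0$ or $1$ have total length $O(1)$. After discarding them too, all intervals lie in $[0,1]$.
\end{proof}

\section{Exchanges and Arborescences}\label{sec:arborescences}

Fix $\theta$, $E$, and the intervals $I_e$ as in Proposition~\ref{prop:intervals}. If $k=2$ we call a set $F\subseteq E$ \emph{compatible} if either $e^-$ is the tail of $e$ for all $e\in F$, or $e^-$ is the head of $e$ for all $e\in F$. If $k\ge3$ we call every subset of $E$ compatible. Thus $E$ is the union of $\kappa$ compatible sets. This is the only reason why the constants for $k=2$ and $k\ge3$ differ. Throughout this section $F$ is a compatible set.

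\subsection{The Exchange Lemma}

Let $J_1,\dots,J_j$ be subintervals of an interval $J$ with disjoint interiors. They leave $j+1$ \emph{gaps} in $J$, some of which may be single points. If $G$ is the sum of the chords of the gaps, we define the \emph{excess}
\[
X(J;J_1,\dots,J_j)~:=~G+\sum_{i=1}^jc(J_i)-c(J).
\]
By the triangle inequality the excess is non-negative, and it does not increase when some $J_i$ is omitted. Put $m:=\max\{1,\lfloor(k-1)/2\rfloor\}$, and note that $m\ge k/4$.

\begin{lemma}\label{lem:exchange}
Let $e,f_1,\dots,f_j\in F$ be distinct edges with $j\le m$. Let $J\subseteq I_e$ and $J_i\subseteq J\cap I_{f_i}$ be intervals such that $J_1,\dots,J_j$ have disjoint interiors. Then
\[
\sum_{i=1}^j\big(c(J_i)-4\theta\,c(f_i)\big)~\le~X(J;J_1,\dots,J_j)+\theta\,c(e).
\]
\end{lemma}

\begin{proof}
We may omit all indices with $c(J_i)\le4\theta c(f_i)$, and we may assume $j\ge1$. Write $X$ for the excess, and number the intervals from left to right. Let $p,q$ be the images under $\gamma$ of the left and right end of $J$, and define $p_i,q_i$ in the same way for $J_i$.

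Remove $e,f_1,\dots,f_j$ from $S$ and add the edges
\[
g_0=\{e^-,f_1^-\},\qquad g_i=\{f_i^+,f_{i+1}^-\}\quad(0<i<j),\qquad g_j=\{f_j^+,e^+\}.
\]
The result is a 2-regular multigraph $H$ on $V$, possibly with loops. We bound the lengths of the new edges by those of the \emph{routes}
\[
e^-,p,p_1,f_1^-;\qquad f_i^+,q_i,p_{i+1},f_{i+1}^-;\qquad f_j^+,q_j,q,e^+ .
\]
By (I1) we have $c(e^-,p)+c(q,e^+)\le(1+\theta)c(e)-c(J)$, and likewise for each $f_i$. So the total length of the routes minus the total length of the removed edges is at most
\begin{equation}\label{eq:routes}
X-2\sum_ic(J_i)+\theta\,c(e)+\theta\sum_ic(f_i).
\end{equation}
If $k=2$, then $j=1$, and by compatibility the two new edges join the two tails and the two heads. By~\eqref{eq:2opt} the expression~\eqref{eq:routes} is non-negative, which implies the lemma.

Now let $k\ge3$. The graph $H$ may consist of several cycles, and we will join them at vertices near the middles of the intervals $J_i$. By continuity there is $u\in J_i$ with $c(p_i,\bar u)=c(\bar u,q_i)$. Comparing (I1) with $c(f_i)\le c(f_i^-,p_i)+c(J_i)+c(q_i,f_i^+)$ we get
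\[
2\theta\,c(f_i)~<~\tfrac12c(J_i)~\le~c(p_i,\bar u)~\le~\tfrac12\big(c(J_i)+\theta\,c(f_i)\big).
\]
By (I3) some vertex $z_i$ has its parameter within $\theta c(f_i)$ of $u$, and hence in the interior of $J_i$. So the vertices $z_1,\dots,z_j$ are distinct, and
\begin{equation}\label{eq:detour}
2\max\{c(z_i,p_i),c(z_i,q_i)\}~\le~c(J_i)+3\theta\,c(f_i).
\end{equation}

Let $C_i$ be the cycle of $H$ that contains $g_i$. Every cycle of $H$ is among $C_0,\dots,C_j$. Hence the \emph{links} $C_{i-1}C_i$, $1\le i\le j$, form a connected graph on the set of cycles. Choose a spanning tree of this graph and modify its links one at a time, as follows. Removing link $i$ splits the current tree into two parts, one containing $C_{i-1}$ and the other $C_i$. Choose $\sigma(i)\in\{i-1,i\}$ such that $C_{\sigma(i)}$ and the cycle through $z_i$ lie in different parts, and let these two cycles be the new ends of link $i$. The result is again a spanning tree.

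For each link $i$ of the final tree insert an additional visit of $z_i$ into the edge $g_{\sigma(i)}$. If both $z_i$ and $z_{i+1}$ are inserted into $g_i$, we insert them in this order. The route of $g_{\sigma(i)}$ passes through $p_i$ or $q_i$, so the insertion lengthens it by at most the right hand side of~\eqref{eq:detour}. The cycles have now become closed walks, and the two ends of link $i$ share the vertex $z_i$. Splicing the walks at these vertices gives a single closed walk. It visits the inserted vertices twice and all other vertices once. Because of the splicing, each of the two visits of an inserted vertex is incident to a new edge. So skipping one of these visits destroys at most one further edge of $S$.

After skipping one visit of each inserted vertex we have a tour that contains all but at most $(j+1)+j\le k$ edges of $S$. It is not shorter than $S$. By~\eqref{eq:routes} and~\eqref{eq:detour} this means
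\[
0~\le~X-\sum_ic(J_i)+\theta\,c(e)+4\theta\sum_ic(f_i).\qedhere
\]
\end{proof}

For $j=1$ and $J_1=J$ the excess is zero. Thus any two distinct edges $e,f\in F$ with $c(f)\le c(e)$ satisfy
\begin{equation}\label{eq:overlap}
c(J)~\le~5\theta\,c(e)\qquad\text{for every interval }J\subseteq I_e\cap I_f.
\end{equation}

\subsection{The Arborescence Lemmas}

Order the edges of $F$ by non-increasing length. We first shrink the intervals so that they become nested.

\begin{lemma}\label{lem:nested}
There are a set $F'\subseteq F$ with $c(F)-c(F')=O(\sqrt\theta\,c(S))$ and intervals $J_f\subseteq I_f$ for $f\in F'$ such that
\begin{equation}\label{eq:Jf}
c(J_f)~\ge~(1-11\sqrt\theta)\,c(f),
\end{equation}
and such that, whenever $e$ precedes $f$ in $F'$, either $J_f\subseteq J_e$ or $J_e$ and $J_f$ have disjoint interiors.
\end{lemma}

\begin{proof}
For every $e\in F$ delete all edges $f$ with $c(f)\le\sqrt\theta\,c(e)$ for which $I_f$ contains an end of $I_e$. By (I4) the deleted edges have total length $O(\sqrt\theta\,c(S))$. Let $F'$ be the set of remaining edges.

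Let $f\in F'$, and suppose that $e$ precedes $f$ and that $I_e$ has an end in the interior of $I_f$. Then $c(e)<c(f)/\sqrt\theta$. By (I2) and~\eqref{eq:overlap} we have $I_e\not\subseteq I_f$. So $I_e\cap I_f$ is an initial or a final segment of $I_f$. By~\eqref{eq:overlap} each of its subintervals has chord at most $5\sqrt\theta\,c(f)$.

Remove from $I_f$ the longest initial and the longest final segment of this kind, if they exist. They do not cover $I_f$, since $c(I_f)>10\sqrt\theta\,c(f)$. Let $J_f$ be the closure of what is left. Then (I2) and the triangle inequality give~\eqref{eq:Jf}. The interior of $J_f$ contains no end of an interval $I_{e'}$ with $e'$ preceding $f$. If $e$ precedes $f$, then both ends of $J_e$ are ends of such intervals. This proves the last assertion.
\end{proof}

The \emph{parent} of $f\in F'$ is the last edge $e\in F'$ that precedes $f$ and satisfies $J_f\subseteq J_e$, if there is one. This makes $F'$ the vertex set of a disjoint union of arborescences. The intervals of the children of an edge have disjoint interiors.

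\begin{lemma}\label{lem:arborescence}
Let $M:=m/(4\theta)$. Then
\[
c(F')~\le~\frac{1}{1-11\sqrt\theta}\left\lceil\frac{\log n}{\log M}\right\rceil+1+\frac6\theta+2\theta\,c(S).
\]
\end{lemma}

\begin{proof}
For $e\in F'$ let $X(e)$ be the excess of $J_e$ with respect to the intervals of all children of $e$. For a leaf, $J_e$ itself is the only gap. In the sum of all $X(e)$ the terms $c(J_f)$ cancel, except for those of the roots, which have a negative sign. All gaps together are subintervals of $[0,1]$ with disjoint interiors. Hence
\begin{equation}\label{eq:telescope}
\sum_{e\in F'}X(e)~\le~1 .
\end{equation}
By~\eqref{eq:Jf} we have $c(J_f)-4\theta c(f)\ge c(f)/2$. So Lemma~\ref{lem:exchange} shows that
\begin{equation}\label{eq:children}
c(Y)~\le~2X(e)+2\theta\,c(e)\qquad\text{for every set $Y$ of at most $m$ children of $e$.}
\end{equation}

Call a child $f$ of $e$ \emph{large} if $c(f)>c(e)/M$. If $e$ has at most $m$ large children, then \eqref{eq:children} bounds their total length. Otherwise we apply~\eqref{eq:children} to $m$ of them and get $4\theta c(e)\le2X(e)+2\theta c(e)$, that is, $c(e)\le X(e)/\theta$. In this case all children $f$ of $e$ together have length at most
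\[
2\sum_fc(J_f)~\le~2X(e)+2c(J_e)~\le~2X(e)+4c(e)~\le~6X(e)/\theta ,
\]
where we used $c(J_e)\le(1+\theta)c(e)$ from (I1). By~\eqref{eq:telescope}, the total length of all large edges is at most $6/\theta+2\theta\,c(S)$.

It remains to consider the edges that are not large, including the roots. If $f$ is such an edge, $e$ precedes $f$, and $J_f\subseteq J_e$, then $f$ has a parent of length at most $c(e)$, and so $c(f)\le c(e)/M$. Therefore, for each $x$, the edges that are not large and have length in $(x/M,x]$ have intervals with disjoint interiors. By~\eqref{eq:Jf} their total length is at most $1/(1-11\sqrt\theta)$. We can cover $(1/n,1]$ by $\lceil\log n/\log M\rceil$ such ranges. The edges of length at most $1/n$ have total length at most~$1$.
\end{proof}

\section{Proof of the Upper Bound}\label{sec:upper}

Let $K:=c(S)=c(S)/c(T)$. Note that $L\ge1/2$ because $k\le n$. We may therefore assume that $K\ge L$ and that $K$ exceeds a large absolute constant. Choose $\theta:=(\log K)^2/K$. We apply Proposition~\ref{prop:intervals}, and then Lemmas~\ref{lem:nested} and~\ref{lem:arborescence} to each of the $\kappa$ compatible sets. This gives
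\[
K~\le~\kappa\big(1+O(\sqrt\theta)\big)\frac{\log n}{\log M}+O\Big(\frac{\log(1/\theta)}{\theta}+\sqrt\theta\,K\Big).
\]
The last term is $O(K/\log K)$. Moreover $M\ge kK/(16(\log K)^2)$. Consequently
\begin{equation}\label{eq:K}
K~\le~\Big(\kappa+O\Big(\frac{\log\log K}{\log K}\Big)\Big)\frac{\log n}{\log(kK)} .
\end{equation}
Put $y:=\log(k\log n)$. Then $\log(kK)\ge\log(kL)=y-\log y\ge y/2$. So~\eqref{eq:K} implies $K=O(L)$. If $L$ is large, then $y\ge\log L$, and hence
\[
\frac{\log n}{\log(kK)}~\le~\frac{L}{1-(\log y)/y}~\le~\Big(1+O\Big(\frac{\log\log L}{\log L}\Big)\Big)L .
\]
Together with~\eqref{eq:K} and $K\ge L$ this proves the upper bounds in Theorem~\ref{thm:main}.\qed

\section{Proof of the Lower Bound}\label{sec:lower}

It suffices to construct instances in the plane. A long edge can coexist with many shorter edges if these stay outside a thin ellipse whose foci are the endpoints of the long edge. We therefore place the shorter edges on a flat arch above the long edge and repeat this recursively. One curve that follows all arches will pass close to all vertices, while the $k$-optimal tour pays for each level of the recursion $\kappa$ times.

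The construction depends on an integer $t\ge10$ and an even integer $q\ge2$. We put
\[
\varepsilon:=2^{-t},\qquad \lambda:=\frac{\varepsilon}{10^6k},\qquad \mu:=\frac{\varepsilon}{10^4}=100k\lambda,\qquad \delta:=qt\varepsilon .
\]

\begin{proposition}\label{prop:lower}
If $\delta$ is below a suitable absolute constant and $n\ge\lambda^{-q-6}$, then $\alpha(n,k,2)\ge(1-O(\delta))\,\kappa q$.
\end{proposition}

\subsection{Arches and Slots}

Let $\varphi:[0,1]\to\R$ be the function with $\varphi(1-x)=\varphi(x)$ that interpolates $\sqrt{\mu x}$ linearly between the points $x=0,2^{-t},2^{-t+1},\dots,\frac12$. Its graph is the \emph{arch}. The function $\varphi$ is concave, its slopes have absolute value at most $1/100$, and
\begin{equation}\label{eq:arch}
\varphi(\varepsilon)=\varepsilon/100,\qquad \varphi(x)\ge\sqrt{\mu x/2}\quad\text{for }\varepsilon\le x\le\tfrac12 .
\end{equation}
Each of the $2t$ linear pieces of the arch has squared height at most $\mu$ times its width, so its length exceeds its width by at most $\mu/2$. Thus the arch has length at most $1+t\varepsilon$.

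To \emph{place a row} on a directed segment means to mark on it as many consecutive subsegments of length $\lambda$ as possible, leaving a length of at least $10k\lambda$ free at both ends. The unmarked length is less than $21k\lambda<\varepsilon$.

We define directed segments, called \emph{slots}, of \emph{levels} $1,\dots,q$. The slots of level~$1$ arise by placing a row on each side of the unit square, oriented clockwise. The \emph{frame} of a slot $s$ is the coordinate system, obtained by translation, rotation, and scaling, in which $s$ runs from $(0,0)$ to $(1,0)$. If $s$ has level $i<q$, we draw the arch from left to right in the frame of $s$ and place a row on each of its linear pieces over $[\varepsilon,1-\varepsilon]$. The marked segments are the \emph{children} of $s$ and have level $i+1$.

Slots of level $i$ have length $\lambda^i$. In the frame of their parent, the children have total length $1+O(t\varepsilon)$. Therefore
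\begin{equation}\label{eq:level}
\text{the slots of each level have total length }4+O(\delta).
\end{equation}
Here the error terms may have either sign.

In the frame of $s$ we define the \emph{core} $[2\varepsilon,1-2\varepsilon]\times\{0\}$ of $s$ and the triangle
\[
D(s):=\{(x,y):0\le y\le\min\{x,1-x\}/20\}.
\]
Its base angles are less than $3^\circ$. Let $s'$ be a child of $s$. In the frame of $s$, the triangle $D(s')$ has the same $x$-range as $s'$. Since $\varphi$ is concave, its points satisfy
\begin{equation}\label{eq:child}
\varepsilon\le x\le1-\varepsilon\qquad\text{and}\qquad\varphi(x)\le y\le\varphi(x)+\lambda .
\end{equation}
So $D(s')$ lies in $D(s)$, at distance at least $\varepsilon/100=10^4k\lambda$ from its boundary. By induction, triangles of the same level have disjoint interiors. Moreover,
\begin{equation}\label{eq:rows}
\text{two slots of level $i$ in different rows have distance at least }10k\lambda^i .
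\end{equation}
For $i=1$ and for slots with the same parent this follows from the free space at the ends of the rows. For slots with different parents it follows from the distance to the boundary of the parent's triangle.

\subsection{The Instance and the Tour}

We will replace every slot by a path from $(0,0)$ to $(1,0)$ in its frame, called its \emph{template}. The \emph{plain} template is the arch. For the \emph{folded} template define, for $\varepsilon\le x\le1-\varepsilon$,
\[
\psi(x):=\begin{cases}\lambda^2&\text{if }k=2,\\ \varphi(x)-\lambda^2&\text{if }k\ge3.\end{cases}
\]
The folded template consists of three \emph{strands} joined by two vertical segments; see Figure~\ref{fig:templates}. The bottom strand runs from $(0,0)$ to $(1-\varepsilon,0)$. The middle strand follows the graph of $\psi$ from $x=1-\varepsilon$ back to $x=\varepsilon$. The top strand follows the arch from $x=\varepsilon$ to $x=1$.

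We designate some segments of the folded template of $s$ as \emph{long edges}. The core of $s$ is a long edge, and it \emph{belongs} to $s$. If $k=2$, its translate by $(0,\lambda^2)$ is a second long edge belonging to $s$. If $k\ge3$, then for each child $s'$ of $s$ the translate of the core of $s'$ by $(0,-\lambda^2)$, taken in the frame of $s$, is a long edge belonging to $s'$.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw (0,0)--(5.25,0)--(5.25,0.2)--(0.75,0.2)--(0.75,0.7)--(1.5,1)--(3,1.4)--(4.5,1)--(5.25,0.7)--(6,0);
\draw[red,line width=1.8] (1.5,0)--(4.5,0) (1.5,0.2)--(4.5,0.2);
\draw[blue,line width=1.8] (0.9,0.76)--(1.35,0.94) (1.65,1.04)--(2.85,1.36) (3.15,1.36)--(4.35,1.04) (4.65,0.94)--(5.1,0.76);
\fill (0,0) circle (1.6pt) (6,0) circle (1.6pt);
\begin{scope}[shift={(7.2,0)}]
\draw (0,0)--(5.25,0)--(5.25,0.5)--(4.5,0.8)--(3,1.2)--(1.5,0.8)--(0.75,0.5)--(0.75,0.7)--(1.5,1)--(3,1.4)--(4.5,1)--(5.25,0.7)--(6,0);
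\draw[red,line width=1.8] (1.5,0)--(4.5,0);
\draw[red,line width=1.8,dash pattern=on 2mm off 0.6mm] (0.9,0.56)--(1.35,0.74) (1.65,0.84)--(2.85,1.16) (3.15,1.16)--(4.35,0.84) (4.65,0.74)--(5.1,0.56);
\draw[blue,line width=1.8] (0.9,0.76)--(1.35,0.94) (1.65,1.04)--(2.85,1.36) (3.15,1.36)--(4.35,1.04) (4.65,0.94)--(5.1,0.76);
\fill (0,0) circle (1.6pt) (6,0) circle (1.6pt);
\end{scope}
\end{tikzpicture}
\caption{The folded template for $k=2$ (left) and for $k\ge3$ (right), not to scale. Long edges are red, rows of children are blue, and connectors are black.}
\label{fig:templates}
\end{figure}

Start with the boundary of the unit square. For $i=1,\dots,q$ replace each slot of level $i$ by the folded template if $k=2$ or $i$ is odd, and by the plain template otherwise. This is possible because both templates contain the children of the slot. Let $P$ be the resulting closed polygon. Exactly $\kappa$ long edges belong to each slot. The \emph{level} of a long edge is the level of the slot to which it belongs. A long edge of level $i$ has length $(1-4\varepsilon)\lambda^i$, and it is a translate of the core of its slot by at most $\lambda^{i+1}$.

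We cut the templates and $P$ into \emph{sides} at all corners, all endpoints of slots, and all endpoints of long edges. The sides of $P$ that are not long edges are called \emph{connectors}. Each has length at least $\lambda^{q+2}$. The two sides adjacent to a long edge are connectors that continue it in a straight line.

\begin{lemma}\label{lem:separation}
Adjacent sides of $P$ enclose an angle of at least $80^\circ$. Non-adjacent sides have distance at least $\lambda^{q+2}/2$. If one of them is a long edge of level $i$, their distance is at least $\lambda^{i+2}/2$.
\end{lemma}

\begin{proof}
The \emph{parts} of a template are its sides, with each child $s'$ replaced by the triangle $D(s')$. We claim that, in the frame of the slot, non-consecutive parts have distance at least $\lambda^2/2$. We also claim that points of two consecutive parts are seen from the common endpoint under an angle of at least $80^\circ$.

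The parts of one strand, or of the plain template, have consecutive $x$-ranges of width at least $\varepsilon\lambda\ge\lambda^2$. Seen from their endpoints they lie within $4^\circ$ of the horizontal. This proves the claim on angles, including those at the vertical segments. It also proves the claim on distances within a strand, and between a vertical segment and the two strands that it joins. The middle strand and the left vertical segment lie at height at least $\lambda^2$ above the bottom strand. The middle strand and the right vertical segment lie at least $\lambda^2$ below the arch, which has slope at most $1/100$, while the parts of the top strand lie on or above the arch. Finally, every point in a part of the top strand has $y\ge\varepsilon/200$ or $x\ge1-\varepsilon/2$, which separates it from the bottom strand. This proves the claims. They also hold for the unit square with its four rows, which we regard as the template of a root of level~$0$.

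By induction, the subpath of $P$ that replaces a slot $s$ lies in $D(s)$. In the frame of $s$, all its sides except the first satisfy $x\ge\varepsilon$, and all except the last satisfy $x\le1-\varepsilon$.

Now take two sides of $P$. Let $s$ be the slot of largest level whose subpath contains both, or the root if there is none, and let $j$ be its level. If one of the sides is a long edge of level $i$, then $j\le i$. The two sides lie in different parts of the template of $s$. If these are not consecutive, the sides have distance at least $\lambda^{j+2}/2$. Otherwise let $z$ be the common endpoint of the two parts. If both sides contain $z$, they are adjacent and enclose an angle of at least $80^\circ$. A side that does not contain $z$ lies in the subpath of a child with endpoint $z$, so its distance from $z$ is at least $\varepsilon\lambda^{j+1}$. Then the two sides have distance at least $\varepsilon\lambda^{j+1}\sin80^\circ\ge\lambda^{j+2}/2$.
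\end{proof}

\begin{lemma}\label{lem:ellipse}
Let $\{a,b\}$ be a long edge of level $i$, and let $z$ be an endpoint of a long edge of larger level. Then $c(a,z)+c(z,b)\ge c(a,b)+10k\lambda^{i+1}$.
\end{lemma}

\begin{proof}
We work in the frame of the slot $s$ to which $\{a,b\}$ belongs. Let $a',b'$ be the endpoints of its core. The point $z$ is within distance $\lambda^2$ of a point $z'=(x,y)\in D(s')$ for some slot $s'$ of level $i+1$. We claim that
\[
\xi~:=~c(a',z')+c(z',b')-c(a',b')~\ge~\mu/5 .
\]
If the parent of $s'$ is not in the row of $s$, then $z'$ has distance at least $10k-1$ from $s$ by~\eqref{eq:rows}, and the claim is clear. If the parent is another slot in the row of $s$, then $x\notin(0,1)$ and $\xi\ge4\varepsilon$. If the parent is $s$, we may assume $\varepsilon\le x\le\frac12$ by symmetry. Replacing $a',b'$ by the endpoints of $s$ does not increase $\xi$. So \eqref{eq:arch} and~\eqref{eq:child} give
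\[
\xi~\ge~\sqrt{x^2+y^2}-x~\ge~\sqrt{x^2+\mu x/2}-x~\ge~\mu/5 ,
\]
where the last step uses $\mu\le x$. This proves the claim. Passing from $a',b',z'$ to $a,b,z$ changes $\xi$ by at most $2\lambda+2\lambda^2$. As $\mu/5=20k\lambda$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:opt}
There is a closed curve of length $4+O(\delta)$ that contains all connectors.
\end{lemma}

\begin{proof}
Let $P_0$ be the polygon obtained by using the plain template for all slots. By~\eqref{eq:level} it has length at most $4+q\cdot O(t\varepsilon)=4+O(\delta)$. It contains the endpoints of all slots and all connectors that lie on the square or on an arch. We reach each of the other connectors by a detour from $P_0$.

Consider a folded slot $s$ in its frame. The connectors of its template that are not on the arch have total length $O(t\varepsilon)$. For $k=2$ there are six of them, each within distance $3\varepsilon$ of an endpoint of $s$. For $k\ge3$ there are four such connectors, and $O(1/\lambda)$ further ones on the middle strand. Each of the latter is within distance $\lambda^2$ of an endpoint of a child. So the detours for $s$ have length $O(t\varepsilon)$ in its frame. By~\eqref{eq:level} all detours together have length $O(\delta)$.
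\end{proof}

Let $N$ be the number of long edges, and let $\eta$ be the total length of the connectors divided by $n-N$. For small $\delta$, \eqref{eq:level} gives $N\le20\lambda^{-q}\le n/2$, and then Lemma~\ref{lem:opt} gives
\[
\eta~\le~10/n~\le~\lambda^{q+5}.
\]
Divide each connector, of length $x$ say, into $\lfloor x/\eta\rfloor$ or $\lceil x/\eta\rceil$ equal pieces, such that there are exactly $n-N$ pieces in total. We call them \emph{short edges}. Since $x/\eta\ge100$, their lengths lie between $0.99\eta$ and $1.02\eta$. The long and the short edges form a tour $S$ on a set $V$ of exactly $n$ distinct points. Moreover,
\begin{equation}\label{eq:nontour}
\text{two vertices that are not adjacent in $S$ have distance at least }1.2\eta .
\end{equation}
Indeed, their distance is at least $1.98\eta$ if they lie on a common side. Otherwise Lemma~\ref{lem:separation} shows that it is at least $1.98\eta\sin40^\circ$ if they lie on adjacent sides, and at least $\lambda^{q+2}/2$ if they do not.

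\subsection{The Tour is $k$-Optimal}

\begin{lemma}\label{lem:kopt}
The tour $S$ is $k$-optimal.
\end{lemma}

\begin{proof}
Let $S'$ be a tour that contains all but at most $k$ edges of $S$. Suppose first that $k=2$ and that the two removed edges are long edges of the same slot. They are opposite sides of a rectangle, and $S$ traverses them in opposite directions. So $S'$ uses the two diagonals instead and is longer than $S$. From now on we may assume that the removed long edges belong to different slots.

The symmetric difference of $E(S)$ and $E(S')$ decomposes into closed trails that alternate between removed and added edges. Let $W$ be such a trail, and let $R$ be the total length of its at most $k$ removed edges. It suffices to show $c(W)\ge2R$. If $W$ contains no long edge, this follows from~\eqref{eq:nontour}. Otherwise let $i$ be the smallest level of a long edge in $W$, and let $j$ be the number of long edges of level $i$ in $W$. All other removed edges of $W$ have length at most $\lambda^{i+1}$, so
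\begin{equation}\label{eq:R}
R~\le~\big(j(1-4\varepsilon)+k\lambda\big)\lambda^i\qquad\text{and}\qquad R~\le~k\lambda^i .
\end{equation}
Note that $c(W)$ is at least twice the distance between any two vertices of $W$, and at least the perimeter of the triangle formed by any three.

\emph{Case 1: $j\ge2$.} If the slots of the $j$ edges are not all in the same row, then \eqref{eq:rows} gives $c(W)\ge2(10k-2\lambda)\lambda^i\ge2R$. If they are in the same row, then two of the endpoints of these edges have distance at least $(j-4\varepsilon-2\lambda)\lambda^i$. This is at least $R$, by~\eqref{eq:R} and because $4\varepsilon\ge(k+2)\lambda$.

\emph{Case 2: $j=1$ and $W$ contains a long edge of larger level.} Let $\{a,b\}$ be the long edge of level $i$. Lemma~\ref{lem:ellipse} and~\eqref{eq:R} give $c(W)\ge2c(a,b)+10k\lambda^{i+1}\ge2R$.

\emph{Case 3: $W$ contains exactly one long edge $e=\{a,b\}$.} Suppose that $c(W)<2R$. As $2R\le2c(e)+3k\eta$, every vertex $z$ of $W$ lies in the ellipse $c(a,z)+c(z,b)\le c(e)+3k\eta$. The distance of $z$ from the segment $e$ is at most the semi-minor axis of this ellipse, and this is at most
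\[
\sqrt{3k\eta\,c(e)}~\le~\sqrt{3k\lambda}\cdot\lambda^{i+2}~<~\lambda^{i+2}/2 .
\]
By Lemma~\ref{lem:separation}, all vertices of $W$ lie on the two connectors adjacent to $e$. These continue $e$ in a straight line, so their distance is $c(e)$. Since $W$ is closed, it has a second edge that joins the two connectors. This edge has length at least $c(e)$, so it is an added edge. By~\eqref{eq:nontour}, each of the other added edges is longer than each of the other removed edges, and their numbers are equal. Hence $c(W)\ge2R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By~\eqref{eq:level} the long edges of the $k$-optimal tour $S$ have total length at least $\kappa q(4-O(\delta))$. Every vertex lies on a connector, so by Lemma~\ref{lem:opt} an optimal tour has length at most $4+O(\delta)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
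Since $\alpha(n,k,d)\ge1$, we may assume that $L$, and hence $n$, is large. Choose $t:=\lceil\log_2(\log n\cdot\log\log n)\rceil$, and let $q$ be the largest even integer with $\lambda^{-q-6}\le n$. Then
\[
\log(k\log n)~\le~\log(1/\lambda)~\le~\log(k\log n)+O(\log\log\log n).
\]
It follows that
\[
\Big(1-O\Big(\frac{\log\log\log n}{\log\log n}\Big)\Big)L-8~\le~q~\le~L~\le~\frac{\log n}{\log\log n}.
\]
In particular $\delta=qt\varepsilon=O(1/\log\log n)$. As $L\le\log n$, Proposition~\ref{prop:lower} yields
\[
\alpha(n,k,d)~\ge~\alpha(n,k,2)~\ge~\Big(\kappa-O\Big(\frac{\log\log L}{\log L}\Big)\Big)L.\qedhere
\]
\end{proof}

\section{Other Norms and Doubling Metrics}\label{sec:norms}

A metric space has \emph{doubling constant} at most $D$ if each of its balls can be covered by $D$ balls of half the radius.

\begin{theorem}\label{thm:norms}
The upper bounds of Theorem~\ref{thm:main}, with the same leading constant $\kappa$, also hold
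\begin{itemize}
\item[(a)] in every metric space with doubling constant at most $D$, and
\item[(b)] in $\R^d$ with the $p$-norm, for $1<p<\infty$ and every $d$.
\end{itemize}
The other constants depend only on $D$ in (a) and only on $p$ in (b).
\end{theorem}

\begin{proof}
Sections~\ref{sec:notation} to~\ref{sec:upper} use the Euclidean norm only in Lemma~\ref{lem:packing}. That lemma is needed only for~\eqref{eq:onescale} and Lemma~\ref{lem:crowded}. All other steps are valid in every normed space and for every constant $Q$.

(a) Embed $V$ isometrically into $\R^n$ with the maximum norm. The vertices within distance $12r$ of a given vertex can be split into $N$ sets of diameter at most $r$, where $N$ depends only on $D$. By~\eqref{eq:2opt}, no two edges of $E_r$ have their tails in a common set and their heads in a common set. So for $Q:=N^2$ no edge is crowded. Cutting $\Gamma$ into arcs of length $r$ then shows $c(E_r)=O(Q)$.

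(b) The $p$-norms are uniformly convex with a modulus that does not depend on $d$~\cite{Cla1936}. Thus there is $\beta=\beta(p)\in(0,\frac18]$ such that unit vectors $u,u'$ with $\|u-u'\|\ge2-3\beta$ satisfy $\|u+u'\|\le\frac12$. If three unit vectors had pairwise distances at least $2-3\beta$, we would get $\|u_2-u_3\|\le\|u_1+u_2\|+\|u_1+u_3\|\le1$, a contradiction. So the proof of Lemma~\ref{lem:packing} works with $\beta r$ in place of $r/8$, and $c(E_r)=O(1/\beta)$. In the proof of Lemma~\ref{lem:crowded} replace $r/16$ and $r/64$ by $\beta r/2$ and $\beta r/8$, take $Q:=\lceil2^{11}/\beta\rceil$, and assume $\theta\le\beta$. The bound of that lemma becomes $64\Delta_r/\beta$.
\end{proof}

Part (a) covers every norm on $\R^d$ for fixed $d$. For constant $k\ge 2$ and $1\le p<\infty$, the $k$-Opt heuristic has approximation ratio $\Omega(\log n/\log\log n)$ in the plane with the $p$-norm~\cite{BHZ2023}. By Theorem~\ref{thm:norms}, the ratio for these norms is therefore $\Theta(\log n/\log\log n)$ in every fixed dimension $d\ge2$. We have not determined whether the leading constant $\kappa$ is attained for non-Euclidean norms.

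\end{document}
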